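\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Determination of the abelian groups of large rank\\ whose genus attains the quadrangular bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let $A$ be a finite abelian group of rank $r$ with no invariant factor equal to 2 or 3. For all $r$ above an absolute constant, it is shown that the genus of $A$ equals the Euler bound $\lceil (r-2)|A|/4\rceil+1$ if and only if $r|A|$ is even. Jungerman and White treated the case in which $(r-2)|A|/4$ is an integer. For odd order and odd rank $r\geqslant3$, the bound is never attained, and the gap grows with the smallest invariant factor. In particular, the genus of $\Z_m^3$ is $m^3/4+\Theta(m^2)$ for odd $m$.

\medskip
\noindent{\bf Keywords:} graph embedding, genus of a group, Cayley graph

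\section{Introduction}

The {\it genus} $\gamma(A)$ of a finite group $A$, introduced by White [12], is the least orientable genus of a Cayley graph of $A$. For abelian groups, finding it is largely a question about quadrangulations. Throughout the paper,
$$
A=\Z_{m_1}\times\cdots\times\Z_{m_r},\qquad 1<m_1\mid m_2\mid\cdots\mid m_r,\qquad N(A)=\frac{(r-2)|A|}{4}+1,
$$
where $r\geqslant2$, and we write $m=m_1$. For $m\geqslant4$, Euler's formula gives $\gamma(A)\geqslant\lceil N(A)\rceil$.

White [11] constructed quadrangular embeddings of products of even cycles. Jungerman and White [5] proved that $\gamma(A)=N(A)$ whenever $m\geqslant4$, $N(A)$ is an integer, and either $m$ is even or $r\ne3$; see also [4, Chapter 6]. For products of odd cycles, asymptotic results were obtained by Mohar, Pisanski, and White [8]. Groups with $m=3$ admit triangular faces and behave differently [3, 6, 7]; they are not considered here. For $m\geqslant 4$, the cases left open in [5] are rank three with $m$ odd, and the groups for which $N(A)$ is not an integer. The question is whether rounding up gives the genus. The answer depends on the parity of $r|A|$.

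\begin{theorem}
There is an absolute constant $r_0$ such that, if $m\geqslant5$ is odd, $r\geqslant r_0$, and $r|A|$ is even, then
$$
\gamma(A)=\bigg\lceil\frac{(r-2)|A|}{4}\bigg\rceil+1 .
$$
\end{theorem}

\begin{theorem}
If $m\geqslant5$, $r\geqslant3$, and $r|A|$ is odd, then
$$
\gamma(A)-N(A)\geqslant\max\bigg\{\frac m4,\ \frac{m^2r}{20(2m+r)}\bigg\},
$$
so that $\gamma(A)>\lceil N(A)\rceil$. If $r=3$, then also $\gamma(A)-N(A)\geqslant 3m_1m_2/88$.
\end{theorem}

The new cases of Theorem 1 are odd order with $r\equiv0 \pmod 4$, and $|A|\equiv2\pmod4$ with $r$ odd. Together with [5], the two theorems show that {\it for $m\geqslant4$ and $r\geqslant r_0$, we have $\gamma(A)=\lceil N(A)\rceil$ if and only if $r|A|$ is even.} For odd $m$, the Cartesian cube of the cycle $C_m$ is a minor of that of $C_{m+1}$, whose genus is $(m+1)^3/4+1$ by [11]. Hence Theorem 2 also gives $\gamma(\Z_m^3)=m^3/4+\Theta(m^2)$. The constant $r_0$ given by our proof is very large, and we do not find the exact genus in the case of Theorem 2.

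Section 2 describes the rotation schemes we use. Sections 3 and 4 contain a local and a global construction, respectively. The theorems are proved in Sections 5 and 6. For undefined terms, see [4].

\section{Rotation schemes}

A {\it square} is a directed 4-cycle. A {\it quadrangular scheme} (briefly, a {\it scheme}) for a simple graph is a set of squares that contains each oriented edge exactly once. A passage $u\to v\to w$ of a square is a {\it corner} at $v$, and we put $\rho_v(u)=w$. Then $\rho_v$ permutes the neighbors of $v$. Identifying this corner with $u$, we may also regard $\rho_v$ as permuting the corners at $v$. Its cycles are called the {\it links} at $v$. If every vertex has one link, then the $\rho_v$ are the rotations of an orientable quadrangular embedding.

\begin{lemma}
Suppose that a connected $2r$-regular graph on the vertex set $A$ has a scheme with one link at every vertex, except for at most one vertex with two links. Then its genus is at most $N(A)+1/2$.
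\end{lemma}

\begin{proof}
Join the two links, if they occur, by a transposition. The face-tracing permutation is then multiplied by a transposition, so at least $r|A|/2-1$ faces remain. Now apply Euler's formula.
\end{proof}

Suppose that some squares of a scheme are replaced by others with the same oriented edges. Then $\rho_v$ becomes $\rho_v\tau$, where $\tau$ permutes the replaced corners at $v$. All our control over links comes from the following elementary rule:

\medskip
\noindent(M) if the corners in a cycle of $\tau$ lie in distinct links, then multiplication by this cycle unites these links and changes no others.

\section{Wirings of cubes}

Let $V_k=Q_k\times Q_k$ be the $2k$-cube, with unit vectors $\alpha_1,\ldots,\alpha_k$ in the first factor (the $\alpha$-cube) and $\beta_1,\ldots,\beta_k$ in the second (the $\beta$-cube). A {\it wiring} assigns to each vertex $v$ a permutation $\pi_v$ of $\{1,\ldots,k\}$ so that
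$$
\pi_v(i)=j\quad\hbox{implies}\quad \pi_{v+\alpha_i}(i)=\pi_{v+\beta_j}(i)=j .
$$
The 4-cycles through $v$ in the directions $\alpha_i$, $\beta_{\pi_v(i)}$, taken over all $v$ and $i$, then partition the edges of $V_k$. Constant assignments are wirings.

Wirings can be combined as follows. Write the cube as a product of cubes of the same form, and choose a wiring on every copy of every factor, independently. Together, these form a wiring.

Regard $V_k$ as a subcube of $V_{k+1}$. A set of vertices is {\it realizable} if it equals $\{v:\pi_v\hbox{ is odd}\}$ for a wiring of some $V_k$. By combining with identity wirings, we may always increase $k$.

The symmetric difference of two realizable sets is realizable. Indeed, let $\pi$ and $\pi'$ realize them in $V_k$. In $V_k\times V_2$, use $\pi$ on $V_k\times\{0\}$ and $\pi'$ on the other copies of $V_k$. On $\{v\}\times V_2$, use the constant wiring with the sign of $\pi'_v$. This realizes the symmetric difference.

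\begin{lemma}
Let $W$ be a subgraph of the $\alpha$-cube, properly edge-colored with a set $I$ of colors so that every color appears at every vertex of $W$. Let $G$ be a subgraph of the $\beta$-cube with two proper edge colorings from $I$ that use the same set of colors at each vertex. Let $Z$ be the set of vertices at which these two colorings differ by an odd permutation. Then $V(W)\times Z$ is realizable.
\end{lemma}

\begin{proof}
Let both cubes have dimension $d$. Take the coloring of $W$ and the first coloring of $G$, and give all remaining edges distinct new colors, making $k$ colors in all. Extend each cube to $Q_d\times Q_{k-d}$. Repeat the coloring on all copies of $Q_d$, and on $\{x\}\times Q_{k-d}$ assign the $k-d$ colors missing at $x$ to the $k-d$ directions. Both $k$-cubes are now properly colored with the same $k$ colors.

Put $\pi_{(x,y)}(i)=j$ if the $\alpha_i$-edge at $x$ and the $\beta_j$-edge at $y$ have the same color. This is a wiring. Define $\pi'$ likewise, except that for $x\in V(W)$ the original copy of $G$ carries its second coloring. An edge with exactly one end in $V(W)$ has a color outside $I$, and such colors are unaffected by the recoloring. So $\pi'$ is also a wiring. The signs of $\pi$ and $\pi'$ differ exactly on $V(W)\times Z$.
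\end{proof}

Signs of 1-factorizations of cubes were used by Behague [2] as an invariant of switching. The next lemma requires a recoloring that changes this sign.

\begin{lemma}
The set $\{0,\alpha_1\}$ is realizable.
\end{lemma}

\begin{proof}
In a cube of dimension at least 3, the two ends of any edge form the symmetric difference of the vertex sets of a 6-cycle and a 4-cycle. Hence every set of even size is a symmetric difference of vertex sets of cycles. Apply Lemma 2 to cycles $W$ and $G$, interchanging the two colors on $G$. It follows that $E\times E'$ is realizable whenever $|E|$ and $|E'|$ are even.

Next, let $G\subset Q_3$ consist of three internally disjoint paths, of lengths 2, 2, and 4, between two vertices. Color the $i$th path ($i\in\Z_3$) alternately with $i,i+1$ in the first coloring and with $i+1,i$ in the second, always starting from the same end. The colorings differ by 3-cycles at the two ends and by transpositions at the five other vertices, so $|Z|=5$.

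Every cubic subgraph $W$ of the $\alpha$-cube is bipartite, and so is 3-edge-colorable. Thus $V(W)\times Z$ is realizable. Since $V(W)$ and $Z\triangle\{0\}$ have even size, $V(W)\times\{0\}$ is realizable too.

Taking for $W$ the prisms in direction $\alpha_1$ over cycles, we realize $E\cup(E+\alpha_1)$ for every set $E$ of even size in the facet of the $\alpha$-cube where the first coordinate is 0. Finally, let $D$ be a 3-cube minus a vertex, lying in this facet. Join the three vertices of valence 2 in $D$ to their copies in $D+\alpha_1$. The resulting graph is cubic, so $V(D)\cup(V(D)+\alpha_1)$ is realizable. Combining this with $E=V(D)\triangle\{0\}$ proves the lemma.
\end{proof}

We now control the cycles of a wiring, and not only their signs. The use of a commutator to test two conditions at once is borrowed from Barrington [1]. We also need the fact that every even permutation is a commutator in the symmetric group [9].

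\begin{lemma}
There is a constant $n\geqslant55$ with the following property. Let $\varphi_0$ and $\varphi_{\alpha_1}$ be permutations of $\{1,\ldots,11\}$ that fix $1$ and have the same sign. Let $\varphi_v$ be the identity for all other $v\in V_n$. Then $V_n$ has a wiring $\pi$ such that, for every $v$, each cycle of $\pi_v$ meets $\{1,\ldots,11\}$ in exactly one orbit of $\varphi_v$.
\end{lemma}

\begin{proof}
Fix $k\geqslant11$ such that $\{0,\alpha_1\}$ is realized in $V_k$, and put $n=5k$. Let $\omega$ be this realizing wiring if $\varphi_0$ is odd, and the identity wiring otherwise. Write the $n$ indices as $(t,i)$, with $t\in\Z_5$ and $1\leqslant i\leqslant k$, where $(0,i)$ stands for $i$.

Split $V_n$ into five copies of $V_k$, the $t$th having the directions $\alpha_{(t,i)}$ and $\beta_{(t+1,i)}$, and write $v=(y_0,\ldots,y_4)$. Extend each $\varphi_v$ to $\{1,\ldots,k\}$ by fixed points. For each $y_0$, choose permutations $f$ and $g$, depending only on $y_0$, with
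$$
g^{-1}f^{-1}gf=\varphi_{(y_0,0,0,0,0)}\,\omega_{y_0}^{-1}.
$$
This is possible because the right side is even.

Let $a=1$ if $y_2=y_4=0$, and $a=0$ otherwise. Let $b=1$ if $y_1=y_3=0$, and $b=0$ otherwise. Let $\zeta$ be the cycle $(1,12,13,\ldots,k)$. Put $\pi_v(t,i)=(t+1,\pi^{(t)}(i))$, where
$$
\pi^{(0)}=\omega_{y_0}^{\,ab},\quad \pi^{(1)}=f^a,\quad \pi^{(2)}=g^b,\quad \pi^{(3)}=f^{-a},\quad \pi^{(4)}=\zeta g^{-b}.
$$
For $t\ne0$, the permutation $\pi^{(t)}$ does not depend on $y_t$, while $\pi^{(0)}$ is a wiring in the variable $y_0$. So $\pi$ is a wiring. Every cycle of $\pi_v$ meets $\{1,\ldots,k\}$, and the first-return map on this set is $\pi^{(4)}\cdots\pi^{(0)}=\zeta\varphi_v$. The assertion follows.
\end{proof}

Wirings are inserted into schemes as follows. Let $D_i$ be a 4-cycle in a graph $X_i$, and consider a scheme for the Cartesian product $X_1\times\cdots\times X_n$. Call the cube $D_1\times\cdots\times D_n$ {\it alternating} if every copy of every $D_i$ in it is a square of the scheme, with adjacent copies oppositely directed.

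Given an edge of such a cube, take its tail as the origin, and number the factors so that the edge lies in the first. Let $\alpha_i$ be the direction in which the copy of $D_i$ leaves the origin, and let $\beta_i$ be the other direction of $D_i$. The cube becomes $V_n$, and the given edge becomes $\{0,\alpha_1\}$. All $\alpha$-edges run from even to odd vertices, and all $\beta$-edges from odd to even vertices. Hence the 4-cycles of any wiring $\pi$ are directed and can replace the copies of the $D_i$. This multiplies $\rho_v$ by $\pi_v$ at odd vertices and by $\pi_v^{-1}$ at even ones, where index $i$ stands for the corner of $D_i$.

\section{Quadrangular schemes}

In this section, $m\geqslant5$ is odd, and $B$ is a finite abelian group with a generating set $S$ that maps to a basis of $B/mB\cong\Z_m^{|S|}$. Let $x_s:B\to\Z_m$ be the coordinate belonging to $s\in S$. If $|S|$ is odd, we assume that some homomorphism $B\to\Z_2$ sends every generator to 1, and we call the elements of its kernel {\it even}.

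If $|S|$ is odd, set aside three generators $a,b,c$, and call $a,c$ {\it horizontal} and $b$ {\it vertical}. Arrange all other generators in pairs $(p,q)$, with $p$ horizontal and $q$ vertical. Let $H$ be generated by the differences of generators of the same kind, and let $\psi:B\to T=B/H$ be the quotient map. Our schemes will be invariant under $H$; that is, they are lifted from $T$ as in the theory of voltage and current graphs [4]. We may therefore speak of links at a vertex of $T$.

The group $T$ is the quotient of $\Z^2$ by a sublattice of $m\Z^2$. Taking a triangular basis of this lattice, we represent $T$ by the integer points of a rectangle $[0,h)\times[0,h')$, with $h,h'\geqslant m$. The unit squares of the torus $T$ are called {\it cells}. Let $\kappa$ be the cell $[1,2]\times[1,2]$.

Let $p$ be any horizontal and $q$ any vertical generator. The {\it positive bundle} $[p,q]$ over the cell with lower left vertex $t$ consists of the squares
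$$
(v,\ v+p,\ v+p+q,\ v+q),\qquad v\in\psi^{-1}(t).
$$
Its reverse is a {\it negative bundle}. The squares of a bundle partition the vertices lying over the cell. Two positive bundles $[p,q]$ and $[p',q']$ of a scheme over the same cell may be replaced by $[p,q']$ and $[p',q]$. We call this a {\it switch}. It multiplies $\rho_v$ by a transposition at each vertex over the cell.

\begin{lemma}
Let $L\geqslant1$ and $|S|\geqslant1240L+11$. The Cayley graph of $(B,S)$ has an $H$-invariant scheme, with certain bundles designated as {\rm spare}, that satisfies the following conditions:

\smallskip
\noindent{\rm(C1)} each vertex has at most six links, called {\rm main links}, and has exactly one if $|S|\equiv2\pmod8$;

\noindent{\rm(C2)} for each $t\in T$, each main link at $t$, and each cell at $t$, at least $L$ spare bundles over this cell have their corner at $t$ in this link;

\noindent{\rm(C3)} each generator occurs in a bundle over $\kappa$;

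\noindent{\rm(C4)} for each cell $R$ there are $L$ modifications, called {\rm openings} $(R,1),\ldots,(R,L)$, which change only non-spare bundles over $R$. Any set of openings can be performed simultaneously. The main links then remain distinct and keep their spare corners. Each opening $(R,\ell)$ creates one further, {\rm loose}, link at every vertex over $R$, and a {\rm loose bundle} over $R$ whose corners lie in these links. This bundle depends only on $(R,\ell)$.
\end{lemma}

\begin{proof}
The {\it plane} of a pair $(p,q)$ consists of the bundles $[p,q]$ over all cells. It is a scheme for the $p$- and $q$-edges. At each vertex it has one link, with one corner in each of the four cells.

We start with between one and four planes, chosen so that the number of remaining pairs is divisible by 4. If $|S|$ is odd, we add the squares $(v,v+u,v+u+w,v+w)$ for all even $v$ and $(u,w)=(a,b),(b,c),(c,a)$. These form a scheme for the $a$-, $b$-, and $c$-edges. Naming neighbors by their differences from the vertex, its links are
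$$
(a,c,b),\ (-a,-c,-b)\ \hbox{ at even vertices},\qquad (-a,b,-c,a,-b,c)\ \hbox{ at odd ones}.
$$
Over each cell with even lower left vertex, including $\kappa$, the $(a,b)$-squares form a positive bundle and the $(b,c)$-squares a negative one. This initial scheme satisfies C1. Each of its links contains a corner of a positive bundle, and each cell carries between one and five positive bundles.

Group the remaining planes into at least $155L$ {\it blocks} of four, and number the planes of each block $1,2,3,4$. Choose $g:\Z_m\to\Z_5$ with $g(x+1)-g(x)=\pm1$ for all $x$. Given a {\it shift} $d\in\Z_5$, color the cell with lower left vertex $(x,y)$ by $g(x)+2g(y)+d$. The four cells at any vertex receive distinct colors.

To {\it attach} a block with shift $d$, choose a positive bundle of the existing scheme over every cell, and refer to these bundles as plane 0. Over every cell of color $i$, switch planes $i$ and $i+1$ (modulo 5). At each vertex, the four switches are four edges of the 5-cycle on $\Z_5$, so they form a tree. By (M), each new link is absorbed into an old one, and no two old links are united. Note that the corners of both bundles produced by a switch lie in the united link.

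List the initial positive bundles over each cell as $\sigma_1,\ldots,\sigma_5$, with repetitions if necessary. Whenever a listed bundle is switched, replace it in the list by one of the two resulting bundles. For each $j$ and each shift, attach $6L$ blocks, using the current $\sigma_j$ as plane 0. Each link at each vertex contains a corner of some $\sigma_j$, and the cell of this corner has color 0 for one of the shifts. So this link absorbs the links of at least $6L$ planes. It therefore has at least $6L$ corners of positive bundles in each of the four cells.

Attach all but $5L$ of the remaining blocks arbitrarily, and call the positive bundles now present {\it old}. Finally, attach $L$ numbered blocks with each shift. For these last blocks, use only old bundles as plane 0, and use different ones for different blocks. The unused old bundles are declared spare. Now C1 and C2 hold. So does C3, since a switch preserves the set of generators occurring over its cell.

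For the opening $(R,\ell)$, take the $\ell$th of the last blocks whose shift gives $R$ color 0, and omit its switch over $R$. At each vertex over $R$, this deletes the edge $01$ from the tree of the block. The part containing plane 1 becomes the loose link, and the bundle of plane 1 over $R$ is the loose bundle. The last blocks are attached independently of one another, and cells of equal color are disjoint. This proves C4.
\end{proof}

\section{Proof of Theorem 1}

We begin with the lower bound, which holds for all $r\geqslant2$ and all odd $m\geqslant5$. It suffices to consider an irredundant generating set $S$. Since $6A$ has rank $r$, at least $r$ elements of $S$ have order greater than 3. By irredundance, every triangle in the Cayley graph is a coset of the subgroup generated by an element of $S$ of order 3. Each triangle bounds at most one face. A 2-cell embedding with $E$ edges and $f_3$ triangular faces has genus
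$$
g\geqslant1-\frac{|A|}2+\frac E4-\frac{f_3}8 .
$$
A generator contributes $|A|/4$ to the last two terms if its order exceeds 3, at least $5|A|/24$ if its order is 3, and $|A|/8$ if its order is 2. Therefore
\begin{equation}
g\geqslant N(A)+(|S|-r)\,|A|/8 .
\end{equation}

For the upper bound, note that $2N(A)$ is an integer. It is thus enough to construct a scheme as in Lemma 1. We do this in four steps.

\medskip
\noindent{\it Step 1. Factors and sites.} Let $n$ be as in Lemma 4, and let $L$ be a constant, depending only on $n$, to be specified below. Fix $s_0\geqslant1240L+11$ with $s_0\equiv2\pmod8$, and put $r_0=ns_0$. Distribute the cyclic factors so that $A=A_1\times\cdots\times A_n$, where $A_2,\ldots,A_n$ have rank $s_0$ and $A_1$ includes $\Z_{m_r}$.

Use the standard generators $e_j$, with one exception: if $r$ is odd, replace each generator $e_j\ne e_r$ of $A_1$ by $e_j+e_r$. In that case $m_r$ is even, so the parity of the last coordinate is the homomorphism required in Section 4. Lemma 5 now applies to the Cayley graph $X_i$ of each $A_i$. We shall embed $X=X_1\times\cdots\times X_n$.

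From now on, $\psi:A\to T=T_1\times\cdots\times T_n$ denotes the product of the quotient maps $\psi_i$, and $H$ denotes its kernel. We view $T$ as a box in $\Z^{2n}$, the product of the $n$ rectangles. A cell is {\it inner} if it does not wrap around its rectangle, and {\it ordinary} if it is inner and differs from $\kappa$. Since $m\geqslant5$, every grid edge of a rectangle lies in an ordinary cell.

A {\it site} consists of a product $R=R_1\times\cdots\times R_n$ of inner cells, an edge $e$ of $R$, and the following division of the indices. The index of the factor in which the ends of $e$ differ is the {\it carrier}. Ten other indices are {\it active}; for each active $j$, the site specifies a main link at the $j$th coordinate of $e$. All remaining indices are {\it passive}. We take these sites:

\medskip
\noindent(S1) for each edge $e$ of a fixed Hamiltonian path of the box, one site with edge $e$ and ordinary cells, in which index 1 is not active;

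\noindent(S2) for each $t\in T$ and each triple of main links at $t$ from three different factors, one site with ordinary cells whose edge has $t$ as an end and whose specified links include the triple;

\noindent(S3) for each $i$, six sites with carrier $i$ and $R_i=\kappa$, in which index 1 is not active. Three of them have $R_j=[3,4]\times[3,4]$ for all $j\ne i$ and share an edge $e$ over the bottom side of $\kappa$. The other three have $R_j=[3,4]\times[0,1]$ for all $j\ne i$ and share an edge over the left side of $\kappa$.

\medskip
The $2n$ products $R$ occurring in S3 are pairwise disjoint. The number of sites whose products meet that of a given site is bounded in terms of $n$ alone; let $L$ exceed this bound. Label the sites with $1,\ldots,L$ so that sites with intersecting products have different labels.

\medskip
\noindent{\it Step 2. Alternating cubes.} On the copy of $X_i$ through $v=(v_1,\ldots,v_n)$, take the scheme of Lemma 5. Perform the opening $(R_i,\ell)$ for every site, of label $\ell$, in which $i$ is passive and $\psi_j(v_j)\in R_j$ for all $j\ne i$. Then reverse all squares of this copy if the sum of the coordinates of the points $\psi_j(v_j)$, $j\ne i$, in their rectangles is odd. (Such mirror-image copies go back to White [11] and Pisanski [10].)

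This gives a scheme for $X$. Its links at $v$ are the main links of all factors, together with one loose link for each passive index of each site whose product contains $\psi(v)$.

For each site and each $j$, we choose squares of $X_j$ that partition the vertices over $R_j$. For passive $j$, take the loose bundle. For active $j$, take a spare bundle with a corner in the specified link. For the carrier of a site S1 or S2, take any spare bundle. By C2, the spare bundles can be chosen greedily so that sites with intersecting products use different ones.

It remains to treat the carriers in S3. Consider the three sites over the bottom side of $\kappa$ in factor $i$; those over the left side are handled in the same way, using vertical generators. Let $p_0,\ldots,p_\lambda$ be the horizontal generators of $A_i$. By C3, there is a bundle $\sigma_s$ over $\kappa$ in which $p_s$ occurs. These bundles are distinct and are unaffected by the openings performed.

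The first two sites use $\sigma_0$ and $\sigma_1$. For the third, partition $A_i$ into the sets
$$
U_s=\{x_{p_1}=\cdots=x_{p_{s-2}}=0,\ x_{p_{s-1}}\ne0\}\quad(2\leqslant s<\lambda),
$$
$$
U_\lambda=\{x_{p_1}=\cdots=x_{p_{\lambda-2}}=0\}.
$$
Each square of $\sigma_s$ lies either inside $U_s$ or outside it. The third site uses, for every $s\geqslant2$, the squares of $\sigma_s$ inside $U_s$.

The {\it cubes} of a site are all the products of its chosen squares, one from each factor. They partition $\psi^{-1}(R)$. They are alternating because the cells are inner, and no square of the scheme belongs to two cubes. Each cube contains exactly one edge over $e$, which we call its {\it marked edge}.

\medskip
\noindent{\it Step 3. The marked edges.} Let $Y$ be the graph on $A$ formed by the marked edges of the sites S1 and S3. Its valences are at most $2+3=5$. We claim that $Y$ is connected.

The marked edges of S1 form disjoint paths. Each path meets every fiber of $\psi$ once, and the paths are permuted by $H$. Hence, if $u$ is connected to $u+h$ for all $u$ in one fiber, where $h\in H$, then the same holds for all $u\in A$. It is enough to verify this for a generating set of $H$.

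In the notation of Step 2, let $F$ be the fiber over the left end of $e$. Each $u\in F$ is adjacent in $Y$ to $u+p_0$ and $u+p_1$, and also to $u+p_s$ if $u_i\in U_s$. So $u$ is connected to $u+p_1-p_0$, and to $u+p_s-p_0$ if $u_i\in U_s$.

Put $H_s=\langle p_1-p_0,\ldots,p_s-p_0\rangle$. Each coset of $H_1$ in $F$ lies in one component of $Y$. Suppose that the same holds for $H_{s-1}$. On any coset of $H_{s-1}$, the coordinates $x_{p_1},\ldots,x_{p_{s-1}}$ take all combinations of values, so the coset contains some $u$ with $u_i\in U_s$. It is therefore connected to its translate by $p_s-p_0$, and the assertion holds for $H_s$. The differences $p_s-p_0$ and their vertical analogues, over all factors, generate $H$. The claim follows.

\medskip
\noindent{\it Step 4. Uniting the links.} Let $\mu(v)$ be the number of main links at $v$. The first factor has at most six of them, and every other factor has one. Since $Y$ is connected, it has a spanning subgraph $J$ such that $\mu(v)-\deg_J(v)$ is odd for all but at most one $v$. To find $J$, process a spanning tree from the leaves to the root.

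At each $v$, we select pairs and triples of main links. Each pair or triple joins links from different components of the system selected before it.

First, for each edge of $J$ at $v$, select two of the ten links specified by its site. As $\deg_J(v)\leqslant5$, these pairs can be chosen disjoint. Next, put each main link of the first factor into a triple with two as yet untouched links of other factors; this is possible since $n\geqslant55$. Every component now contains a link from a factor other than the first. While there are at least three components, select a triple of such links from three of them. Each triple reduces the number of components by two. So we end with one component, except that there may be two at the exceptional vertex.

Now insert into every cube a wiring from Lemma 4. The marked edge serves as $\{0,\alpha_1\}$, the carrier as index 1, and the active indices as $2,\ldots,11$. For a cube of S1 or S3 whose marked edge is in $J$, prescribe at its two ends the transpositions of the selected pairs. For a cube of S2, prescribe a 3-cycle on its triple at the end over $t$, if this triple was selected there. Prescribe the identity in all other cases. The sign condition of Lemma 4 always holds.

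To determine the resulting links at $v$, insert the wirings of S1 and S2 first, and those of S3 afterwards. When a cube is treated, its passive corners lie in its own loose links, which are still untouched. Its other eleven corners lie in links that contain main links. This is clear for spare bundles. The carrier corner of a site S3 may initially lie in a loose link of factor $i$. But all sites S3 at $v$ have the same carrier $i$, so this loose link belongs to a site S1 or S2 and has already been absorbed.

Thus (M) applies to every cycle of every inserted permutation. Each loose link is absorbed into a main link, and main links are united precisely according to the selected pairs and triples. Every vertex ends with one link, except for at most one vertex with two. By Lemma 1 and (1), we have $\gamma(A)=\lceil N(A)\rceil$, which proves Theorem 1.

\section{Proof of Theorem 2}

Since $|A|/8$ exceeds all the stated bounds, (1) allows us to assume that $|S|=r$. Then $S$ maps to a basis of $A/mA\cong\Z_m^r$, and we have coordinates $x_s:A\to\Z_m$ for $s\in S$. The sets $\{x_s=c\}$ are the {\it layers} in direction $s$. Each has odd size $|A|/m$.

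Consider a 2-cell embedding of genus $g$. Facial walks do not backtrack, and $m\geqslant5$. So every face either is a square $(v,v+u,v+u+w,v+w)$ in two different directions, or is {\it long}, of length at least 5. Let $\Lambda$ be the total length of the long faces, and let $\varepsilon=\sum_f(|f|-4)$, where $|f|$ is the length of the face $f$. Then
\begin{equation}
g=N(A)+\varepsilon/8,\qquad \varepsilon\geqslant\Lambda/5,\qquad \varepsilon\equiv2\pmod4 .
\end{equation}

Fix a direction $s$. Give a corner the weight $1$, $0$, or $-1$ according as none, one, or both of its edges have direction $s$. The weights at a vertex sum to $2r-4$, so the weights in a layer in direction $s$ sum to 2 modulo 4. A square contributes 0 or 4 to this sum. Hence, writing $w(f,c)$ for the total weight of the corners of $f$ in the layer $x_s=c$, we have
\begin{equation}
\sum_{f\ {\rm long}}w(f,c)\equiv2\pmod4\qquad\hbox{for every }c\in\Z_m .
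\end{equation}
By (2), the theorem follows from the three estimates below.

\medskip
\noindent{\it Estimate 1. If $r=3$, then $\varepsilon\geqslant3m_1m_2/11$.} A {\it line} is a coset of $\langle s\rangle$ for some $s\in S$. There are at least $3m_1m_2$ lines, all of odd length. We show that every line meets a long face.

Suppose that a line in direction $s$ does not. Label the four signed directions other than $\pm s$ by $\Z_4$, with opposite ones differing by 2. For $v$ on the line, let $b(v)$ follow and $b'(v)$ precede $s$ in the rotation at $v$, and put $d(v)=b(v)-b'(v)\ne0$. Both faces on the edge from $v$ to $v+s$ are squares, so the rotation at $v+s$ contains $b(v),-s,b'(v)$ consecutively. Opposite directions are never consecutive in it. Deleting $\pm s$ therefore leaves two paths that partition the 4-cycle $\Z_4$, one from $b'(v)$ to $b'(v+s)$ and the other from $b(v+s)$ to $b(v)$.

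If $d(v)=\pm1$, then in each of the cases of path sizes $(1,3)$, $(2,2)$, and $(3,1)$ we get $d(v+s)=-d(v)$. If $d(v)=2$, then the sizes are $(2,2)$, so $d(v+s)=2$ and $b(v+s)=b(v)\pm1$. In either case the line has even length, a contradiction.

A face of length $k\geqslant5$ with $k_s$ edges in direction $s$ meets at most $\max\{1,k-k_s\}$ lines in that direction. In all, it meets at most $2k+1\leqslant11(k-4)$ lines. The estimate follows.

\medskip
\noindent{\it Estimate 2. $\varepsilon\geqslant2m$.} For $r=3$, this follows from Estimate 1, since $3m^2/11>2m-4$ and $\varepsilon\equiv2m\pmod4$. Let $r\geqslant5$, and call a face {\it straight} if all its edges have the same direction.

Suppose that every direction $s$ has a straight face. The long faces traverse the $s$-edges between any two consecutive layers a positive number of times. This number is even, because each edge is traversed twice in all and each square accounts for 0 or 2 traversals. So $\Lambda\geqslant2mr$, and $\varepsilon\geqslant2m$ by (2).

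Otherwise, let $s$ be a direction with no straight face. Write $\|z\|$ for the distance from $z$ to $4\Z$. By (3), it is enough to show that $\sum_c\|w(f,c)\|\leqslant|f|-4$ for every long face $f$. The number of corners of weight 0 in $f$ is even. If it is at least 4, the inequality is immediate. If it is 0, then $f$ lies in one layer, and $\big\||f|\big\|\leqslant|f|-4$.

If it is 2, then $f$ consists of a run of $s$-edges and a walk of $\ell$ edges within one layer. This walk projects to a closed walk without backtracking in $\Z_m^{r-1}$, so $\ell\geqslant4$. The sum is then at most $(|f|-\ell-1)+\|\ell-1\|\leqslant|f|-4$.

\medskip
\noindent{\it Estimate 3. $\Lambda\geqslant2m^2r/(2m+r)$.} Choose a direction $s$ whose edges are traversed at most $\Lambda/r$ times by long faces. Call a layer in direction $s$ {\it quiet} if none of these traversals has an end in it. Any other layer contains at least two such ends, so at least $m-\Lambda/r$ layers are quiet. It suffices to show that the long faces in a quiet layer $\Pi$ have total length at least $2m$, for then $\Lambda\geqslant2m(m-\Lambda/r)$.

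The long faces that meet $\Pi$ lie inside $\Pi$. By (3), their total length $\Lambda_\Pi$ is 2 modulo 4. For $u\in S\setminus\{s\}$, let $d_u(c)$ count their traversals of $u$-edges between $x_u=c$ and $x_u=c+1$. As faces are closed walks, the parity of $d_u(c)$ does not depend on $c$.

We claim that each set $\Sigma=\Pi\cap\{x_u=c\}$ contains an even number of corners of long faces. Let $b_u(c)$ count the squares in directions $s,u$ that have a $u$-edge in $\Pi$ between $x_u=c$ and $x_u=c+1$. Counting all traversals of these edges gives $b_u(c)\equiv d_u(c)\pmod2$. Thus the squares in directions $s,u$ have $b_u(c-1)+b_u(c)$ corners in $\Sigma$, an even number. Every other square has an even number of corners in $\Sigma$, and the total number of corners there is $2r|\Sigma|$. The claim follows.

Suppose that for every $u$ some $d_u(c)$ is zero. Cutting $\Z_m$ at these places, we can regard the $x_u$ as integers so that $\sum_{u\ne s}x_u$ changes by $\pm1$ along each edge of each long face in $\Pi$. This sum is then odd at exactly $\Lambda_\Pi/2$ corners of these faces, which is an odd number. By the claim, however, its total over all these corners is even, a contradiction.

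So for some $u$, all the numbers $d_u(c)$ are positive. If they are even, then $\Lambda_\Pi\geqslant2m$. If they are odd, then so are those of a second direction, because $m$ is odd and $\Lambda_\Pi$ is even. Again $\Lambda_\Pi\geqslant2m$. This proves Estimate 3, and with it Theorem 2.

\section*{References}

\noindent 1. D. A. Barrington, Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$, J. Comput. System Sci. 38 (1989) 150--164.

\noindent 2. N. C. Behague, Semi-perfect 1-factorizations of the hypercube, Discrete Math. 342 (2019) 1696--1702.

\noindent 3. M. G. Brin and C. C. Squier, On the genus of $Z_3\times Z_3\times Z_3$, European J. Combin. 9 (1988) 431--443.

\noindent 4. J. L. Gross and T. W. Tucker, ``Topological Graph Theory,'' Wiley, New York, 1987.

\noindent 5. M. Jungerman and A. T. White, On the genus of finite abelian groups, European J. Combin. 1 (1980) 243--251.

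\noindent 6. M. Kotrb\v{c}\'{\i}k and T. Pisanski, Genus of the cartesian product of triangles, Electron. J. Combin. 22(4) (2015) \#P4.2.

\noindent 7. B. Mohar, T. Pisanski, M. \v{S}koviera, and A. T. White, The Cartesian product of three triangles can be embedded into a surface of genus 7, Discrete Math. 56 (1985) 87--89.

\noindent 8. B. Mohar, T. Pisanski, and A. T. White, Embeddings of Cartesian products of nearly bipartite graphs, J. Graph Theory 14 (1990) 301--310.

\noindent 9. O. Ore, Some remarks on commutators, Proc. Amer. Math. Soc. 2 (1951) 307--314.

\noindent 10. T. Pisanski, Genus of Cartesian products of regular bipartite graphs, J. Graph Theory 4 (1980) 31--42.

\noindent 11. A. T. White, The genus of repeated cartesian products of bipartite graphs, Trans. Amer. Math. Soc. 151 (1970) 393--404.

\noindent 12. A. T. White, On the genus of a group, Trans. Amer. Math. Soc. 173 (1972) 203--214.

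\end{document}
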